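\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{\textbf{Existence and optimality of unbiased blinded variance estimators in crossover trials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Re-estimating the sample size of a crossover trial calls for interim estimates of the within and between person variances, preferably obtained without breaking the blind. Unbiased estimators are known for particular forms of block randomisation. Here, we give a necessary and sufficient condition for an unbiased blinded estimator of any form to exist, for arbitrary sequences and an arbitrary randomisation scheme. Following simple randomisation none exists for a Latin square design, although one does for some extra-period designs. Following block randomisation, for period balanced sequences without repeated treatments, we find the exact minimax unbiased estimator of the within person variance. It uniformly improves on the existing estimator when there are more than two periods. A uniformly best estimator need not exist. However, for allocation in cohorts, we determine the least asymptotic variance at every parameter value, including those at which the Fisher information is singular, and show that one sequence of exactly unbiased estimators attains it everywhere. For almost all configurations of treatment effects, this variance approaches that of the unblinded estimator as the effects grow. Three trials illustrate the results.

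\section{Introduction}

The number of patients needed by a crossover trial is governed by the within person variance and, for some designs, by the between person variance. Neither is usually well known when the trial is planned. An internal pilot study (Wittes and Brittain, 1990) allows them to be estimated from the first patients, and the integrity of the trial is best protected if this is done without revealing the allocations. The difficulty is that, in blinded data, differences between treatments look like additional noise.

In parallel group trials, the usual response is to accept the upward bias of the one-sample variance (Gould and Shih, 1992; Kieser and Friede, 2003). Maeda et al.\ (2026) and Xu et al.\ (2026) have recently developed this approach to allow for estimation error and for outliers. Xing and Ganju (2005) instead obtained an unbiased estimator from the sums of permuted blocks, which Friede and Kieser (2013) found to be considerably more variable. Knowledge of the blocks was also exploited by van der Meulen (2005), whilst Kunz et al.\ (2017) studied the blinded estimation of a correlation.

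For multi-treatment crossover trials, Grayling et al.\ (2018) proposed blinded estimators of both variances; see Wych et al.\ (2019) for related applied work. Assuming equal allocation to period balanced sequences, they proved that their estimators following block randomisation are unbiased. Following simple randomisation they calculated the bias, which can be removed if the treatment effects are guessed correctly. These results concern particular quadratic forms. To our knowledge, it has not been established when an unbiased blinded estimator exists, or how precise one can be.

In this article we address both questions over all measurable estimators. Section 2 states the results, Section 3 applies them to the three trials considered by Grayling et al.\ (2018), and Section 4 discusses their scope. The proofs are in the Appendix.

\section{Methods}

\subsection{Model and notation}

There are $D\ge2$ treatments, $P\ge2$ periods and $K\ge2$ distinct sequences. Sequence $k$ gives treatment $\mathrm d(j,k)\in\{0,\dots,D-1\}$ in period $j$. At the interim analysis $n\ge2$ patients have been observed, and patient $i$ has received sequence $k_i$. We write the usual linear mixed model as
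\begin{equation}\label{model}
y_i=\beta+t_{k_i}+e_i,\qquad t_k=(\tau_{\mathrm d(1,k)},\dots,\tau_{\mathrm d(P,k)})^\top,\qquad i=1,\dots,n.
\end{equation}
Here
\begin{itemize}
\item $\beta\in\R^P$ holds the period means on treatment 0;
\item $\tau=(\tau_1,\dots,\tau_{D-1})^\top\in\R^{D-1}$ holds the treatment effects, with $\tau_0=0$;
\item the $e_i$ are independent $N(0,\Sigma_\gamma)$, where $\gamma=(\sigma_e^2,\sigma_b^2)^\top\in(0,\infty)^2$ and $\Sigma_c=c_1I_P+c_2J_P$ for $c\in\R^2$;
\item $(k_1,\dots,k_n)$ is independent of the $e_i$ and has a known law, the \emph{randomisation scheme}.
\end{itemize}
The matrix $J_r$ is the $r\times r$ matrix of ones, and $H_r=I_r-J_r/r$. We put $\omega=\sigma_e^2+P\sigma_b^2$, and let $\Theta$ be the set of all $\theta=(\beta,\tau,\gamma)$. Stacking the patients gives $y=\mu+e$, where $\mu$ is random through the allocation and $e$ has covariance $V_\gamma$, with $V_c=I_n\otimes\Sigma_c$.

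A \emph{blinded estimator} is a Borel function $U(y)$. It may use the scheme, and hence the position of any blocks, but not the realised allocation. It is \emph{unbiased} for $g(\theta)=\ell^\top\gamma$ if it is integrable with $\E_\theta U=g(\theta)$ for all $\theta\in\Theta$. Estimators that agree almost everywhere are identified.

The sequences are \emph{balanced for period} if every treatment occurs equally often in each period. They are \emph{binary} if no sequence repeats a treatment, and \emph{complete block} if, in addition, $P=D$.

\subsection{Existence of an unbiased blinded estimator}

Let $\cM$ be the linear span of the matrices $\E(\mu\mu^\top)$ as $(\beta,\tau)$ varies.

\begin{theorem}\label{th1}
For any sequences and any scheme, $\ell^\top\gamma$ has an unbiased blinded estimator if and only if $\ell^\top c=0$ whenever $V_c\in\cM$.

Suppose this holds, and fix $\beta$ and $\gamma$. Exactly one symmetric matrix $A$ satisfies
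\begin{equation}\label{unb}
\tr(AM)=0\quad(M\in\cM),\qquad \tr(AV_c)=\ell^\top c\quad(c\in\R^2),
\end{equation}
together with $V_\gamma AV_\gamma\in\cM+\{V_c:c\in\R^2\}$. The quadratic form $(y-1_n\otimes\beta)^\top A(y-1_n\otimes\beta)$ is the unique unbiased blinded estimator of least variance at $(\beta,0,\gamma)$. That variance is $2\tr\{(AV_\gamma)^2\}$.
\end{theorem}

Existence therefore depends only on the joint allocation probabilities of pairs of patients. When the design matrix is known, conditions such as (\ref{unb}) are due to Seely (1970) and Rao (1971), and the reduction to quadratic forms to Pincus (1974). Theorem~\ref{th1} carries these ideas over to the normal mixture created by blinding.

\subsection{Blinded estimator following symmetric randomisation}

Call a scheme \emph{symmetric} if its law is unchanged by permuting the sequence labels. With equal allocation ratios, this includes simple randomisation, permuted blocks of fixed or random length, and the usual biased coin and urn designs. For such a scheme let $Q$ be the matrix with entries $q_{ii'}=\Pr(k_i=k_{i'})$, and let $\bar q$ be the mean of its off-diagonal entries. We assume $\bar q<1$, and put
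\[
\Delta=\sum_{i\ne i'}(q_{ii'}-\bar q)^2,\qquad
C(\tau)=\frac1K\sum_{k=1}^K(t_k-\bar t)(t_k-\bar t)^\top,\qquad
\cC=\mathrm{span}\{C(\tau):\tau\in\R^{D-1}\},
\]
where $\bar t$ is the mean of the $t_k$. Simple randomisation has $\Delta=0$, whether or not equal numbers per sequence are enforced. When $\Delta>0$, let $S$ be the sample covariance matrix of the $y_i$, and define
\begin{equation}\label{est}
\hat\Sigma=S-\frac{1-\bar q}{\Delta}\sum_{i\ne i'}(q_{ii'}-\bar q)\,y_iy_{i'}^\top,\qquad
\hat\sigma_e^2=\frac{\tr(H_P\hat\Sigma)}{P-1},\qquad
\frac1f=\frac1{n-1}+\frac{(1-\bar q)^2}{\Delta}.
\end{equation}
The correction to $S$ estimates its bias, so no treatment effects have to be guessed.

\begin{theorem}\label{th2}
Let the scheme be symmetric.
\begin{itemize}
\item[(a)] If $\Delta=0$, then $\ell^\top\gamma$ has an unbiased blinded estimator if and only if $\ell^\top c=0$ whenever $\Sigma_c\in\cC$. For binary sequences balanced for period, neither $\sigma_e^2$ nor $\sigma_b^2$ has one.
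\item[(b)] If $\Delta>0$, then $\E_\theta\hat\Sigma=\Sigma_\gamma$ for any sequences. Hence both variances have unbiased blinded estimators.
\item[(c)] If $\Delta>0$ and the sequences are binary and balanced for period, every unbiased blinded estimator $U$ of $\sigma_e^2$ satisfies
\begin{equation}\label{lower}
\Var_{(\beta,0,\gamma)}U\ge\frac{2\sigma_e^4}{f\{P-1+(1-P/D)^2\sigma_e^4/\omega^2\}}.
\end{equation}
When $P=D$, equality holds for $\hat\sigma_e^2$ computed from the $y_i-\beta$.
\end{itemize}
\end{theorem}

The centring in (c) has no effect when $Q$ has constant row sums, as it does for the schemes considered next.

\subsection{Blinded estimator following block randomisation}

Suppose there are $B\ge2$ blocks of $m\ge2$ patients. We distinguish two schemes.
\begin{itemize}
\item With \emph{single-sequence blocks}, the scheme of Grayling et al.\ (2018), the patients in a block share a sequence. Sequences are given to blocks uniformly at random, either independently or subject to equal allocation. Then $f=n-B$, and $\hat\Sigma$ is the pooled within block covariance matrix.
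\item With \emph{permuted blocks}, every block contains each sequence $m/K$ times, in an independent and uniformly random order. Then $f=B-1$, and $\hat\Sigma$ is $m$ times the sample covariance matrix of the block means. This is the multivariate form of the estimator of Xing and Ganju (2005).
\end{itemize}
Put $\nu=f(P-1)$, and let $\hat\omega=1_P^\top S1_P/P$.

\begin{theorem}\label{th3}
Under either block scheme, $\nu\hat\sigma_e^2/\sigma_e^2\sim\chi^2_\nu$ for all $\theta$ and any sequences. Suppose now that the sequences are balanced for period.
\begin{itemize}
\item[(a)] For binary sequences, $\hat\sigma_e^2$ attains
\[ \inf_U\sup_{\theta\in\Theta}\frac{\Var_\theta U}{\sigma_e^4}=\frac2\nu, \]
the infimum being over all unbiased blinded estimators of $\sigma_e^2$.
\item[(b)] For complete block sequences and every $\gamma$, $\hat\sigma_e^2$ and $\hat\sigma_b^2=(\hat\omega-\hat\sigma_e^2)/P$ are the unique unbiased blinded estimators of their targets that minimise $\sup_{\beta,\tau}\Var_\theta U$. Moreover $\Var_\theta\hat\sigma_b^2=2P^{-2}\{\omega^2/(n-1)+\sigma_e^4/\nu\}$.
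\item[(c)] For complete block sequences in permuted blocks, at every $\theta$ with $\tau\ne0$ some unbiased blinded estimator of $\sigma_e^2$ has smaller variance than $\hat\sigma_e^2$. Consequently, none has uniformly least variance.
\end{itemize}
\end{theorem}

In the Appendix we also show that the block estimator of $\sigma_e^2$ given by Grayling et al.\ (2018) has variance
\begin{equation}\label{ratio}
\frac{3P-4}{2P-2}\cdot\frac{2\sigma_e^4}{\nu}.
\end{equation}
Thus $\hat\sigma_e^2$ improves on it at every parameter value when $P\ge3$.

\subsection{An estimator that is asymptotically best at every parameter value}

Theorem~\ref{th3}(c) rules out a best estimator in finite samples. Our main result is that there is one in large samples, with no loss of exact unbiasedness.

Let the patients form $B$ cohorts of fixed size $m\ge1$. Each cohort receives one of finitely many distinct allocations $a$, which carry weights $\rho_a>0$ summing to one. Under \emph{independent allocation}, the cohorts receive allocations independently with probabilities $\rho_a$. Under \emph{fixed allocation}, exactly $B\rho_a$ cohorts receive $a$, in uniformly random order, and $B$ is restricted so that these numbers are integers. Given $a$, the responses $Z$ of a cohort are $N(\mu_a,I_m\otimes\Sigma_\gamma)$, with $\mu_a$ linear in $(\beta,\tau)$. We assume that
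\begin{itemize}
\item[(A1)] the map $(\beta,\tau)\mapsto(\mu_a)_a$ is injective;
\item[(A2)] under independent allocation, both variances have unbiased blinded estimators for some $B$.
\end{itemize}
The first says that the treatment effects could be estimated after unblinding, and the second can be checked by Theorem~\ref{th1}. Both hold for the block schemes above with period balanced sequences. Equal allocation of single-sequence blocks is a case of fixed allocation.

The Cram\'er--Rao bound is not adequate for our purpose, because the blinded model has singular points. The moments of $Z$, averaged over $a$, are polynomials in $\theta$. Let $\cA$ be the real algebra that they generate. A \emph{derivation at $\theta$} is a linear map $\delta:\cA\to\R$ such that
\[ \delta(h_1h_2)=h_1(\theta)\,\delta h_2+h_2(\theta)\,\delta h_1. \]
Directional derivatives are examples. So is the second derivative along a direction in which every moment has zero first derivative, as happens at $\tau=0$.

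We show in the Appendix that $g=\ell^\top\gamma$ belongs to $\cA$, and that the derivations at $\theta$ form a finite-dimensional space. Each has a unique square integrable \emph{score} $s_\delta$, characterised by $\E_\theta\{\phi(Z)s_\delta(Z)\}=\delta\{\E\phi(Z)\}$ for all polynomials $\phi$. Let $\cG_\theta$ be the set of square integrable functions $\chi(Z)$ of mean zero with $\E_\theta(\chi s_\delta)=\delta g$ for all $\delta$, and define
\[
v_{\rm ind}(\theta)=\inf_{\chi\in\cG_\theta}\Var_\theta\chi=\max_{\delta\ne0}\frac{(\delta g)^2}{\E_\theta s_\delta^2},\qquad
v_{\rm fix}(\theta)=\inf_{\chi\in\cG_\theta}\sum_a\rho_a\Var_\theta(\chi\mid a).
\]
We write $v$ for whichever of these corresponds to the scheme in use.

\begin{theorem}\label{th4}
Assume (A1) and (A2), with independent or fixed allocation.
\begin{itemize}
\item[(a)] Any unbiased blinded estimators $U_B$ of $g$ satisfy $\liminf_BB\Var_\theta U_B\ge v(\theta)$ for every $\theta\in\Theta$. Under independent allocation, $B\Var_\theta U_B\ge v(\theta)$ for every $B$.
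\item[(b)] There are polynomials $U_B^*$ in the blinded data, defined for all large $B$ and not depending on $\theta$, such that
\[ \E_\theta U_B^*=g(\theta)\quad\text{and}\quad\lim_{B\to\infty}B\Var_\theta U_B^*=v(\theta)\qquad\text{for every }\theta\in\Theta. \]
Furthermore, $\limsup_BB\Var_{\theta_B}U_B^*\le v(\theta)$ whenever $\theta_B\to\theta\in\Theta$.
\item[(c)] For $\tau$ outside a finite union of proper linear subspaces, $v_{\rm ind}(\theta)$ is the Cram\'er--Rao bound of the blinded likelihood of one cohort. For such $\tau$, and $g=\sigma_e^2$, both bounds satisfy
\[ \lim_{x\to\infty}v(\beta,x\tau,\gamma)=\frac{2\sigma_e^4}{m(P-1)}, \]
which is the bound for unblinded data.
\end{itemize}
\end{theorem}

Variance bounds built from higher derivatives go back to Bhattacharyya (1946), and Jost et al.\ (2017) give a different information inequality for singular models. Kagan and Palamodov (1967) used polynomial relations among parameters to study unbiased estimation in exponential families. Our estimators are $U$-statistics in the sense of Hoeffding (1948).

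\section{Examples}

We use the designs and parameter values reported by Grayling et al.\ (2018). All figures come from exact formulae.

\subsection{Example 1: TOMADO}

Here a $4\times4$ Latin square is used, with $\sigma_e^2=6.51$ and $\sigma_b^2=10.12$. By Theorem~\ref{th2}(a), neither variance has an unbiased blinded estimator following simple randomisation, however large the pilot study. Table~\ref{tab} gives the variances following block randomisation. With single-sequence blocks, the variance of the estimator of $\sigma_e^2$ is reduced by a quarter. With blocks of two, that of the estimator of $\sigma_b^2$ is nearly halved.

\begin{table}[htb]
\centering
\caption{Variances of the estimators of Grayling et al.\ (2018) (GMW) and of the minimax estimators, for Example 1 with $n=16$.}\label{tab}
\begin{tabular}{lrrrr}
\hline
&\multicolumn{2}{c}{Estimating $\sigma_e^2$}&\multicolumn{2}{c}{Estimating $\sigma_b^2$}\\
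Scheme&GMW&Minimax&GMW&Minimax\\
\hline
Single-sequence blocks, $m=2$&4.71&3.53&36.5&18.6\\
Single-sequence blocks, $m=4$&3.14&2.35&24.3&18.5\\
Permuted blocks, $m=4$&--&9.42&--&19.0\\
\hline
\end{tabular}
\end{table}

With permuted blocks of four, $n\Var\,\hat\sigma_e^2\to8\sigma_e^4/3$ for all $\tau$. The estimator of Theorem~\ref{th4} matches this at $\tau=0$ and is asymptotically never worse. For large effects in general position, its limit approaches $2\sigma_e^4/3$.

\subsection{Example 2: Formoterol}

The sequences $01,10,02,20,12,21$ are binary and balanced for period, so simple randomisation again permits no unbiased estimator of either variance. Under either block scheme, $\hat\sigma_e^2$ is minimax. At $\sigma_e^2=0.053$ and $\sigma_b^2=0.49$, its variance exceeds the bound (\ref{lower}) by less than $0.03\%$.

\subsection{Example 3: Hypertension}

For the sequences $011,100,010,101$ we have
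\[ C(\tau)=\frac{\tau_1^2}4\begin{pmatrix}1&-1&0\\-1&1&0\\0&0&1\end{pmatrix}. \]
Following simple randomisation, $\E S-\Sigma_\gamma$ is a multiple of $C(\tau)$, by Equation (\ref{second}) below. Hence the sample covariance of $y_{i1}-y_{i3}$ and $y_{i2}-y_{i3}$ is unbiased for $\sigma_e^2$, and that of $y_{i1}$ and $y_{i3}$ is unbiased for $\sigma_b^2$. No blocks are needed, and Theorem~\ref{th4} applies with $m=1$.

\section{Discussion}

Whether the variances of a crossover trial can be estimated without bias from blinded data is settled when the sequences and the randomisation scheme are chosen. For binary period balanced sequences and a symmetric scheme, it is possible precisely when some pairs of patients are more likely than others to share a sequence. The period differences of an AB/BA trial form a two-arm parallel group trial. Our results therefore also show that, in that setting, no unbiased blinded estimator exists under simple randomisation, and that the estimator of Xing and Ganju (2005) is minimax among unbiased estimators under permuted blocks.

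For small pilot studies, the estimators of Theorem~\ref{th3} are the practical ones. Theorem~\ref{th4} identifies what is attainable, but its estimator has a slowly increasing degree, and we give no rate of convergence. We have also not found the finite sample minimax variance beyond the cases in Theorem~\ref{th3}.

Finally, our results concern estimation, and not the power or familywise error-rate of the completed trial. Friede and Kieser (2013) and Grayling et al.\ (2018) found that an upwardly biased estimator can serve well for those purposes. Theorem~\ref{th3} sharpens the choice: following permuted blocks, the large variance at $\tau=0$ in a Latin square design cannot be reduced without accepting bias.

\appendix

\section{Existence of an unbiased blinded estimator}

An unbiased $U$ is integrable under $N(0,V_\gamma)$ for every $\gamma$. Hence $\int|U(y)|e^{-\epsilon|y|^2}dy<\infty$ for all $\epsilon>0$. Its expectation under any non-singular normal law is therefore smooth in the mean and covariance, and may be differentiated under the integral. We use this throughout.

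\begin{proof}[Proof of Theorem~\ref{th1}]
Equations (\ref{unb}) prescribe a linear functional on $\cM+\{V_c\}$. They are solvable exactly when $\ell^\top c=0$ for all $c$ with $V_c\in\cM$. Fix $\theta_0=(\beta,0,\gamma)$, and put $x_0=1_n\otimes\beta$, $V=V_\gamma$ and $r=y-x_0$. Under any $\theta$, the vector $\mu-x_0$ is again a mean vector of the model. So any solution $A$ of (\ref{unb}) makes $r^\top Ar$ unbiased.

Conversely, let $U$ be unbiased, and let $G(x,c)$ be its expectation under $N(x,V_c)$. Put $A=\frac12\nabla_x^2G(x_0,\gamma)$. The normal density satisfies the heat equation, so the derivative of $G(x_0,\cdot)$ at $\gamma$ in direction $c$ is $\tr(AV_c)$. Since $G(x_0,c)=\ell^\top c$ for positive $c$, this gives the second part of (\ref{unb}). Next, for any mean vector $\mu$ of the model, averaging over the allocation gives $\E\,G(x_0+u\mu,\gamma)=\ell^\top\gamma$ for all real $u$. Differentiating twice at $u=0$ gives $\E(\mu^\top A\mu)=0$, which is the first part. This proves the existence criterion.

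Differentiating the density shows that $2VAV=\E_{\theta_0}\{U(rr^\top-V)\}$. Therefore
\[ \Cov_{\theta_0}(U,r^\top Ar)=2\tr\{(AV)^2\}=\Var_{\theta_0}(r^\top Ar), \]
and so
\begin{equation}\label{pyth}
\Var_{\theta_0}U=2\tr\{(AV)^2\}+\E_{\theta_0}(U-r^\top Ar)^2.
\end{equation}
It remains to minimise the first term. Use the inner product $\langle M,M'\rangle=\tr(V^{-1}MV^{-1}M')$. Then $\tr\{(AV)^2\}$ is the squared norm of $VAV$, and (\ref{unb}) specifies the projection of $VAV$ on $\cM+\{V_c\}$. The unique minimiser is the solution that lies in this space.
\end{proof}

\section{Blinded estimator following symmetric randomisation}

\begin{proof}[Proof of Theorem~\ref{th2}]
By symmetry, $(k_i,k_{i'})$ takes each equal pair of values with probability $q_{ii'}/K$, and each unequal pair with probability $(1-q_{ii'})/\{K(K-1)\}$. Hence
\begin{equation}\label{second}
\E(y_iy_{i'}^\top)=(\beta+\bar t)(\beta+\bar t)^\top+\frac{Kq_{ii'}-1}{K-1}C(\tau)+1_{\{i=i'\}}\Sigma_\gamma.
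\end{equation}
Since $\beta$ is free,
\begin{equation}\label{M}
\cM=\{J_n\otimes T+Q\otimes C:\ T\text{ symmetric},\ C\in\cC\}.
\end{equation}

(a) If $\Delta=0$ then $Q=(1-\bar q)I_n+\bar qJ_n$. Thus $V_c\in\cM$ if and only if $\Sigma_c\in\cC$, and Theorem~\ref{th1} gives the criterion.

Adding a constant to all of $\tau_0,\dots,\tau_{D-1}$ does not change $C$. So $\cC$ contains the matrix $C_d$ obtained by giving treatment $d$ effect one and the others effect zero, for each $d=0,\dots,D-1$. Under period balance, entry $(j,j')$ of $\sum_dC_d$ is
\[ K^{-1}\#\{k:\mathrm d(j,k)=\mathrm d(j',k)\}-1/D. \]
For binary sequences it follows that $\Sigma_{c_*}\in\cC$, where $c_*=(1,-1/D)^\top$. Both entries of $c_*$ are non-zero, so neither variance has an unbiased blinded estimator.

(b) Let $Q_1=Q-(1-\bar q)I_n-\bar qJ_n$. It has zero diagonal, its entries sum to zero, and $\tr(Q_1^2)=\Delta$. We have $\hat\Sigma=\sum_{i,i'}W_{ii'}y_iy_{i'}^\top$, where
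\[ W=\frac{H_n}{n-1}-\frac{1-\bar q}{\Delta}Q_1. \]
Direct calculation gives
\[ \tr W=1,\qquad\tr(WJ_n)=\tr(WQ)=0,\qquad\tr(W^2)=1/f. \]
Unbiasedness now follows from (\ref{second}).

(c) The matrix $I_n-fW$ lies in the three-dimensional space spanned by $I_n$, $J_n$ and $Q$, and is orthogonal to $W$ in the trace inner product. Therefore
\begin{equation}\label{proj}
I_n-fW\ \text{ is the orthogonal projection of }I_n\text{ on }\mathrm{span}(J_n,Q).
\end{equation}
By (\ref{M}), $(I_n-fW)\otimes\Sigma_{c_*}\in\cM$. Any solution of (\ref{unb}) with $\ell=(1,0)^\top$ thus has $\tr\{A(fW\otimes\Sigma_{c_*})\}=1$. The Cauchy--Schwarz inequality gives
\[
1\le\tr\{(AV_\gamma)^2\}\,f\,\tr\{(\Sigma_\gamma^{-1}\Sigma_{c_*})^2\}
=\tr\{(AV_\gamma)^2\}\,f\left\{\frac{P-1}{\sigma_e^4}+\frac{(1-P/D)^2}{\omega^2}\right\},
\]
and (\ref{lower}) follows from (\ref{pyth}). Finally, $\hat\sigma_e^2$ has $A=W\otimes H_P/(P-1)$, for which $2\tr\{(AV_\gamma)^2\}=2\sigma_e^4/\{f(P-1)\}$.
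\end{proof}

\section{Blinded estimator following block randomisation}

For single-sequence blocks, $\mathrm{span}(J_n,Q)=\mathrm{span}(J_n,I_B\otimes J_m)$, so (\ref{proj}) gives $fW=I_B\otimes H_m$. For permuted blocks,
\[ Q=\frac{J_n}K+\frac{(K-1)m}{K(m-1)}I_B\otimes H_m, \]
so $fW=H_B\otimes J_m/m$. Taking traces gives the values of $f$ stated in Section 2.4.

\begin{proof}[Proof of Theorem~\ref{th3}]
In both cases $fW$ is a projection of rank $f$, and $(W\otimes I_P)\mu=0$ for every possible allocation. Hence $f\hat\Sigma$ is Wishart with $f$ degrees of freedom and scale $\Sigma_\gamma$, and $\nu\hat\sigma_e^2/\sigma_e^2\sim\chi^2_\nu$. Part (a) follows on letting $\sigma_b^2\to\infty$ in (\ref{lower}).

(b) For complete block sequences, the patient totals do not involve the allocation. So $(n-1)\hat\omega/\omega\sim\chi^2_{n-1}$, independently of $\hat\sigma_e^2$. This gives unbiasedness and the stated variance.

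For either estimator, $V_\gamma AV_\gamma$ is a linear combination of $fW\otimes H_P$ and $H_n\otimes J_P$. Here $H_P=\Sigma_{c_*}\in\cC$, so these matrices differ from $I_n\otimes H_P$ and $I_n\otimes J_P$ by elements of $\cM$. Both estimators are unchanged by centring. By Theorem~\ref{th1} they are uniquely best at every $(\beta,0,\gamma)$. Their variances do not depend on $(\beta,\tau)$, which proves (b).

(c) Let $R_b$ be the residual sum of squares after fitting patient and period effects within block $b$. Put $\nu_1=(m-1)(P-1)$ and $\lambda=m\sum_{d=0}^{D-1}(\tau_d-\bar\tau)^2$, where $\bar\tau$ is the mean of all $D$ effects. For every allocation, the $R_b/\sigma_e^2$ are independent non-central $\chi^2_{\nu_1}(\lambda/\sigma_e^2)$ variables, independent of $\hat\sigma_e^2$. In particular,
\[ \E R_b=\nu_1\sigma_e^2+\lambda,\qquad\Var R_b=4\sigma_e^2\,\E R_b-2\nu_1\sigma_e^4. \]
It follows that
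\[
T=\frac1{B-1}\sum_b(R_b-\bar R)^2-4\hat\sigma_e^2\bar R+\frac{2\nu_1\nu}{\nu+2}\hat\sigma_e^4
\]
has mean zero for all $\theta$. From the moments of $\chi^2_\nu$,
\[
\Cov(T,\hat\sigma_e^2)=-4(\nu_1\sigma_e^2+\lambda)\frac{2\sigma_e^4}\nu+2\nu_1\frac{4\sigma_e^6}\nu=-\frac{8\lambda\sigma_e^4}\nu.
\]
If $\tau\ne0$, then $\hat\sigma_e^2+\epsilon T$ has smaller variance at $\theta$ for small $\epsilon>0$. A uniformly best estimator would have to equal $\hat\sigma_e^2$, which is uniquely best at $\tau=0$. So there is none.
\end{proof}

The block estimators of Grayling et al.\ (2018) have the form $\tr(M\hat\Sigma)$, and so have variance $2\tr\{(M\Sigma_\gamma)^2\}/f$. For $\sigma_e^2$, $M=\Gamma^\top\Gamma/(2P-2)$, where $\Gamma$ takes successive differences. Since $\Gamma1_P=0$ and $\tr\{(\Gamma\Gamma^\top)^2\}=6P-8$, we obtain (\ref{ratio}). For $\sigma_b^2$, their estimator is $\sum_{j=2}^P\hat\Sigma_{j,j-1}/(P-1)$. When $P=4$ its variance is $(2/f)(\sigma_e^4/6+5\sigma_e^2\sigma_b^2/9+\sigma_b^4)$, as used in Table~\ref{tab}.

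\section{The asymptotically best estimator}

In this section we prove Theorem~\ref{th4}. Write $p_{a,\theta}$ for the density of $Z$ given $a$, and $p_\theta=\sum_a\rho_ap_{a,\theta}$. Let $V=I_m\otimes\Sigma_\gamma$, and $M_\alpha(\theta)=\E_\theta Z^\alpha$ for a multi-index $\alpha$. Finite normal mixtures have everywhere finite moment generating functions, so polynomials are dense in their $L^2$ spaces.

\subsection{Derivations and their scores}

By (A2) and Theorem~\ref{th1}, each variance is the expectation of a quadratic form in independent cohorts. Hence $\sigma_e^2,\sigma_b^2\in\cA$. The identity
\begin{equation}\label{mgf}
\E_\theta e^{u^\top Z}=e^{u^\top Vu/2}\sum_a\rho_ae^{u^\top\mu_a}
\end{equation}
then shows that
\begin{equation}\label{gen}
\cA\ \text{ is generated by }\ \sigma_e^2,\ \sigma_b^2\ \text{ and the sums }\ \textstyle\sum_a\rho_a\phi(\mu_a),\ \phi\text{ a polynomial}.
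\end{equation}

The \emph{fibre} of a real $\theta$ is the set of complex $\theta'$ with $h(\theta')=h(\theta)$ for all $h\in\cA$. By (\ref{gen}) and polynomial interpolation, such a $\theta'$ has the same $\gamma$ as $\theta$, and its $\mu_a$ have the same distribution under the weights $\rho_a$. By (A1), the fibre is therefore a finite set of real points $\theta_i$. The same argument shows that the fibre of $0$ is $\{0\}$.

Let $\cR$ be the ring of real polynomials in $\theta$. Give $\beta$ and $\tau$ degree one and $\gamma$ degree two, so that $M_\alpha$ is homogeneous of degree $|\alpha|$. We use an argument of Hilbert. The ideal of $\cR$ generated by the $M_\alpha$ with $\alpha\ne0$ is generated by finitely many of them, say $h_1,\dots,h_s$. Its only complex zero is $0$, so by the Nullstellensatz it contains all monomials of sufficiently high degree. Each such monomial is a combination of the $h_j$ with homogeneous coefficients of lower degree. By induction, $\cR$ is a finite module over the Noetherian ring $\R[h_1,\dots,h_s]$. So is its submodule $\cA$. Thus $\cA$ is a finitely generated algebra, and $\cR$ is a finite $\cA$-module. In particular, the derivations at $\theta$ form a finite-dimensional space.

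Fix $\theta\in\Theta$ and a derivation $\delta$ at $\theta$, and let $\fm=\{h\in\cA:h(\theta)=0\}$. Then $\delta1=0$ and $\delta(\fm^2)=0$. The Artin--Rees lemma (Atiyah and Macdonald, 1969, Corollary 10.10) gives, for an ideal $\fm$ of a Noetherian ring and a submodule $N'$ of a finite module $N$, an integer $j_0$ with $\fm^jN\cap N'\subset\fm^{j-j_0}N'$ for all $j\ge j_0$. Hence $\fm^j\cR\cap\cA\subset\fm^2$ for some $j$, and $\delta$ extends to a linear functional $L$ on $\cR$ that vanishes on $\fm^j\cR$.

The complex zeros of $\fm^j\cR$ are the $\theta_i$. By the Nullstellensatz, this ideal contains every polynomial that vanishes to sufficiently high order at all of them. Consequently, for some finite $\kappa$,
\begin{equation}\label{L}
Lh=\sum_i(L_ih)(\theta_i),
\end{equation}
where the $L_i$ are linear differential operators of order at most $\kappa$. Equation (\ref{L}) defines $Lh$ for any $h$ that is smooth near the fibre.

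Put $s_\delta(z)=L\{p_\cdot(z)\}/p_\theta(z)$. Every derivative of $p_{a,\cdot}(z)$ at $\theta_i$ is a polynomial in $z$ times $p_{a,\theta_i}(z)$, and $\rho_ap_{a,\theta_i}\le p_{\theta_i}=p_\theta$. So $|s_\delta|$ is bounded by a polynomial, and $\E_\theta(Z^\alpha s_\delta)=\delta M_\alpha$. The score is unique because polynomials are dense, and it vanishes only if $\delta=0$.

\subsection{Influence functions}

Let $F$ be a polynomial in finitely many indeterminates $x_\alpha$, $\alpha\ne0$. Define
\[
\bar F(\theta)=F\{M(\theta)\},\qquad
\psi_F(z)=\sum_\alpha\frac{\partial F}{\partial x_\alpha}\{M(\theta)\}\,\{z^\alpha-M_\alpha(\theta)\}.
\]
We claim that, for each $\theta$,
\begin{equation}\label{dense}
\{\psi_F:\bar F=g\}\ \text{ is a dense subset of }\cG_\theta\text{ in }L^2(p_\theta).
\end{equation}
The product rule gives $\E_\theta(\psi_Fs_\delta)=\delta\bar F$. So the set is contained in $\cG_\theta$, and it is non-empty since $g\in\cA$. It is a translate of the linear space $\Psi_0=\{\psi_F:\bar F=0\}$.

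Suppose $s$ has mean zero and is orthogonal to $\Psi_0$. Then $\bar F\mapsto\E_\theta(\psi_Fs)$ is well defined on $\cA$, and is a derivation with score $s$. Thus, among functions of mean zero, the orthogonal complement of $\Psi_0$ is exactly the space of scores. This proves (\ref{dense}). The second formula for $v_{\rm ind}$ follows by projecting $\chi$ on that space.

\subsection{Construction of the estimator}

We use the following form of inclusion--exclusion. For a function $h$ on $\{1,\dots,B\}^r$,
\begin{equation}\label{ie}
\sum_{b_1,\dots,b_r\text{ distinct}}h(b_1,\dots,b_r)=\sum_\pi c_\pi B^{|\pi|}h_\pi.
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,r\}$, $|\pi|$ is the number of parts, and $h_\pi$ is the average of $h$ over the index vectors that are constant on each part. The $c_\pi$ do not depend on $B$, and $c_\pi=1$ for the partition into singletons.

Let $U_F$ be obtained from $F$ by replacing each monomial $x_{\alpha_1}\cdots x_{\alpha_r}$ with the average of $Z_{b_1}^{\alpha_1}\cdots Z_{b_r}^{\alpha_r}$ over distinct cohorts. Under independent allocation, $\E U_F=\bar F$.

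Under fixed allocation a correction is needed. Give $x_\alpha$ degree $|\alpha|$, and consider the finite-dimensional space of $F$ of degree at most $q$. Apply (\ref{ie}) to $h=\prod_j\E(Z^{\alpha_j}\mid a_{b_j})$, where $a_b$ is the allocation of cohort $b$. By (\ref{gen}), every $h_\pi$ lies in $\cA$. So $F\mapsto\E U_F$ is a linear map into the elements of $\cA$ of degree at most $q$, and it differs by $O(1/B)$ from $F\mapsto\bar F$. The latter map is onto, by homogeneity. Hence for large $B$ there is $F_B=F+O(1/B)$ with $\E U_{F_B}=\bar F$ identically in $\theta$. Under independent allocation we set $F_B=F$.

By (\ref{ie}), $U_{F_B}$ equals $F$ evaluated at the sample moments, plus a polynomial in sample moments of bounded degree with coefficients $O(1/B)$. Centred sample moments are $O(B^{-1/2})$ in every $L^p$, $p<\infty$. Taylor expansion therefore gives
\[ U_{F_B}=\bar F(\theta)+\frac1B\sum_b\psi_F(Z_b)+O(1/B) \]
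in $L^2$, uniformly on compact subsets of $\Theta$. Thus $B\Var_\theta U_{F_B}\to\zeta_F(\theta)$ uniformly on such sets, where $\zeta_F=\Var_\theta\psi_F$ under independent allocation and $\zeta_F=\sum_a\rho_a\Var_\theta(\psi_F\mid a)$ under fixed allocation. In both cases $\zeta_F\in\cA$ by (\ref{gen}), and $v=\inf\{\zeta_F:\bar F=g\}$ by (\ref{dense}).

It remains to approach this infimum at all $\theta$ at once. The open sets $\{(\theta,x):\zeta_F(\theta)<x\}$, for $\bar F=g$, have a countable subfamily with the same union. So $v=\inf_j\zeta_{F_j}$ for a sequence with $\bar F_j=g$. Choose $G_j$ with $\bar G_j=\zeta_{F_j}$, and increasing compact sets $\Theta_J\subset\Theta$ whose interiors cover $\Theta$.

On $\R^J$, take continuous weights summing to one and proportional to
\[ \max(0,\ \min_ix_i+1/J-x_j),\qquad j=1,\dots,J. \]
By the Weierstrass theorem, they can be approximated uniformly on the image of $\Theta_J$ under $(\zeta_{F_1},\dots,\zeta_{F_J})$ by polynomials $w_j$. We take $w_J=1-\sum_{j<J}w_j$, and put
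\[ F^{(J)}=\sum_{j=1}^Jw_j(G_1,\dots,G_J)F_j. \]
Then $\bar F^{(J)}=g$. Its influence function is $\sum_jw_j\psi_{F_j}$, because the derivatives of the weights sum to zero and each is multiplied by the same value $g(\theta)$. With the exact weights, convexity bounds the corresponding variance by $\min_{j\le J}\zeta_{F_j}+1/J$. For a close enough approximation, therefore,
\[ \zeta_{F^{(J)}}\le\min_{j\le J}\zeta_{F_j}+2/J\qquad\text{on }\Theta_J. \]

Choose $B_1<B_2<\cdots$ so that, for $B\ge B_J$, the unbiased estimator built from $F^{(J)}$ exists and $B$ times its variance is at most $\zeta_{F^{(J)}}+1/J$ on $\Theta_J$. Let $U_B^*$ be this estimator when $B_J\le B<B_{J+1}$. If $\theta_B\to\theta$, then $\limsup_BB\Var_{\theta_B}U_B^*\le\zeta_{F_j}(\theta)$ for every $j$. Together with part (a), this proves part (b).

\subsection{Lower bound under independent allocation}

The functions $L\{\prod_bp_\cdot(z_b)\}/\prod_bp_\theta(z_b)$ and $\sum_bs_\delta(z_b)$ are polynomially bounded. By the product rule, both have inner product $\delta(\prod_bM_{\alpha_b})$ with the monomial $\prod_bz_b^{\alpha_b}$. They are therefore equal. Applying $L$ to $\E U_B=g$ gives
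\[ \delta g=\E_\theta\Big\{U_B\sum_bs_\delta(Z_b)\Big\}. \]
Since $s_\delta$ has mean zero, the Cauchy--Schwarz inequality yields $(\delta g)^2\le B\Var_\theta(U_B)\,\E_\theta s_\delta^2$, as required.

\subsection{Lower bound under fixed allocation}

Averaging over permutations of the cohorts preserves unbiasedness and does not increase variance. We may thus take $U_B$ to be symmetric, and treat the list $a_1,\dots,a_B$ as fixed. Pass to a subsequence on which $B\Var_\theta U_B\to v_0<\infty$. We must show that $v_0\ge v_{\rm fix}(\theta)$.

Let $u$ range over the distinct values of $\mu_a(\theta)$, with total weights $\rho_u$, and put $u_b=\mu_{a_b}(\theta)$. Consider the Hoeffding decomposition
\begin{equation}\label{hoef}
U_B=g(\theta)+\sum_{r=1}^B\ \sum_{b_1<\dots<b_r}\xi_{u_{b_1}\cdots u_{b_r}}(Z_{b_1},\dots,Z_{b_r}).
\end{equation}
Each kernel integrates to zero in each argument, against the corresponding $N(u,V)$. By symmetry the kernels depend only on the labels shown, and (\ref{hoef}) remains true if the list $(u_b)$ is reordered. Orthogonality gives
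\[
\sum_u\rho_u\|B\xi_u\|^2\le B\Var_\theta U_B,\qquad
\|\xi_{u_1\cdots u_r}\|=O(B^{-(r+1)/2})\quad\text{for fixed }r.
\]
Along a further subsequence, $B\xi_u$ converges weakly in $L^2\{N(u,V)\}$ to some $\chi_u$ of mean zero, with $\sum_u\rho_u\|\chi_u\|^2\le v_0$.

Symmetry of $U_B$ also makes $\xi_u(z)+\xi_{u'}(z')+\xi_{uu'}(z,z')$ symmetric in $(z,z')$. Multiply by $B$ and take weak limits on bounded sets. The last term vanishes, and it follows that $\chi_u-\chi_{u'}$ is constant. Hence all the $\chi_u$ differ by constants from a single $\chi\in L^2(p_\theta)$ of mean zero, and
\[ \sum_a\rho_a\Var_\theta(\chi\mid a)\le v_0. \]
It suffices to prove that $\chi\in\cG_\theta$.

Fix $\delta$, with $L$ as in (\ref{L}). For $\theta'$ near a fibre point $\theta_i$, put $u(a)=\mu_a(\theta_i)$. The list $\{u(a_b)\}$ is a reordering of $(u_b)$. Taking expectations in (\ref{hoef}) under $\theta'$ gives
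\[
g(\theta')=g(\theta)+\sum_{r=1}^B\frac1{r!}\sum_{b_1,\dots,b_r\text{ distinct}}h^{(r)},\qquad
h^{(r)}=\int\xi_{u(a_{b_1})\cdots u(a_{b_r})}\prod_{j=1}^rp_{a_{b_j},\theta'}.
\]
We apply $L$ to this identity. Terms with $r>\kappa$ vanish, since at least one density is left undifferentiated. For $r\le\kappa$ we use (\ref{ie}), and claim that $Lh^{(r)}_\pi=0$ whenever $|\pi|\ge2$.

To see this, note that $Lh_\pi^{(r)}$ is a linear functional of the family of kernels. It does not otherwise depend on $B$, and it is continuous in $L^2$. By density, it is enough to consider a family with one non-zero member, $\xi_{u_1\cdots u_r}=\prod_j\phi_j(z_j)$, where $\phi_j$ is a polynomial of mean zero under $N(u_j,V)$. Then $h_\pi^{(r)}$ is the product, over the parts $T$ of $\pi$, of the functions
\[ \sum_a\rho_a\prod_{j\in T}1_{\{u(a)=u_j\}}\E_{\theta'}(\phi_j\mid a). \]
Each vanishes on the fibre. By polynomial interpolation, each indicator can be replaced by a polynomial in $\mu_a(\theta')$, the same for all $a$ and $i$, without changing any derivative of order at most $\kappa$ on the fibre. By (\ref{gen}), each factor then lies in $\fm$. Since $\delta(\fm^2)=0$, the claim follows.

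Only the partitions with one part remain. For $2\le r\le\kappa$ they contribute $O(B\cdot B^{-(r+1)/2})$. Thus
\[ \delta g=L\Big\{\sum_a\rho_a\int B\xi_{u(a)}\,p_{a,\cdot}\Big\}+O(B^{-1/2}). \]
Take the derivatives inside the integral and pass to the weak limit. The constants $\chi_u-\chi$ contribute nothing, because $L1=0$. We obtain $\delta g=\E_\theta(\chi s_\delta)$, which completes part (a).

\subsection{Effects in general position}

Write $\eta=(\beta,\tau)$. For each weight-preserving permutation $\varpi$ of the allocations, consider the linear subspace
\[ E_\varpi=\{\eta:\text{ there is }\eta'\text{ with }\mu_a(\eta')=\mu_{\varpi a}(\eta)\text{ for all }a\}. \]
Exclude those $E_\varpi$ that are proper, and the proper subspaces $\{\mu_a=\mu_{a'}\}$ for $a\ne a'$. All of these contain every $(\beta,0)$, so this restricts only $\tau$.

For any remaining $\theta$, the $\mu_a$ are distinct. Each fibre point $\theta_i$ then arises from a $\varpi$ for which $E_\varpi$ is the whole space. By (A1), the map $\eta\mapsto\eta'$ is linear and invertible. It takes $\theta$ to $\theta_i$ and leaves every element of $\cA$ unchanged. So, on $\cA$, we may rewrite (\ref{L}) as a differential operator of order at most $\kappa$ at $\theta$ alone.

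Suppose the derivative of (\ref{mgf}) in a direction $\dot\theta$ vanishes. Then
\[ \sum_a\rho_a(u^\top\dot Vu/2+u^\top\dot\mu_a)e^{u^\top\mu_a}=0\qquad\text{for all }u. \]
Distinct exponentials are linearly independent over the polynomials, so $\dot V=0$ and every $\dot\mu_a=0$. Hence $\dot\theta=0$. The Fisher information is therefore non-singular, and some moments $h_1,\dots,h_p$ form local coordinates at $\theta$. Every $h\in\cA$ agrees to order $\max(\kappa,1)$ at $\theta$ with a polynomial in these moments. It follows that $\delta h=\sum_j(\partial h/\partial h_j)\,\delta h_j$. Thus every derivation is a directional derivative, and $v_{\rm ind}$ is the Cram\'er--Rao bound.

Finally, replace $\tau$ by $x\tau$. Let $S_a(Z)$ be the score vector when $a$ is observed. Its covariance $\mathcal I_{\rm u}$ is non-singular and free of $x$, and gives the bound $2\sigma_e^4/\{m(P-1)\}$ for $\sigma_e^2$. The blinded score is $\E\{S_a(Z)\mid Z\}$, with covariance $\mathcal I$, say. Let $\hat a$ index the mean $\mu_a$ nearest to $Z$. Then $\mathcal I_{\rm u}-\mathcal I$ is non-negative definite, and
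\[ \tr(\mathcal I_{\rm u}-\mathcal I)\le\E|S_a(Z)-S_{\hat a}(Z)|^2. \]
The probability that $\hat a\ne a$ decays exponentially in $x^2$, whilst the fourth moments of these scores grow at most polynomially. By the Cauchy--Schwarz inequality $\mathcal I\to\mathcal I_{\rm u}$, which gives the limit of $v_{\rm ind}$.

For fixed allocation, let $s$ be the unblinded score for $\sigma_e^2$ with $\omega$ held fixed. Then $\E(s\mid a)=0$, $\E s^2=m(P-1)/(2\sigma_e^4)$, and $\E(\chi s)=1$ for all $\chi\in\cG_\theta$. Hence
\[ \frac{2\sigma_e^4}{m(P-1)}\le v_{\rm fix}\le v_{\rm ind}, \]
which completes part (c) and the proof of Theorem~\ref{th4}.\hfill$\square$

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Atiyah, M. F. and Macdonald, I. G. (1969). \emph{Introduction to Commutative Algebra}. Addison-Wesley.
\item Bhattacharyya, A. (1946). On some analogues of the amount of information and their use in statistical estimation. \emph{Sankhy\=a} 8, 1--14.
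\item Friede, T. and Kieser, M. (2013). Blinded sample size re-estimation in superiority and noninferiority trials: bias versus variance in variance estimation. \emph{Pharm. Stat.} 12, 141--146.
\item Gould, A. L. and Shih, W. J. (1992). Sample size re-estimation without unblinding for normally distributed outcomes with unknown variance. \emph{Commun. Stat. Theory Methods} 21, 2833--2853.
\item Grayling, M. J., Mander, A. P. and Wason, J. M. S. (2018). Blinded and unblinded sample size re-estimation in crossover trials balanced for period. arXiv:1803.10130.
\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Stat.} 19, 293--325.
\item Jost, J., L\^e, H. V. and Schwachh\"ofer, L. (2017). The Cram\'er--Rao inequality on singular statistical models I. arXiv:1703.09403.
\item Kagan, A. M. and Palamodov, V. P. (1967). Incomplete exponential families and unbiased minimum variance estimates. I. \emph{Theory Probab. Appl.} 12.
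\item Kieser, M. and Friede, T. (2003). Simple procedures for blinded sample size adjustment that do not affect the type I error rate. \emph{Stat. Med.} 22, 3571--3581.
\item Kunz, C. U., Stallard, N., Parsons, N., Todd, S. and Friede, T. (2017). Blinded versus unblinded estimation of a correlation coefficient to inform interim design adaptations. \emph{Biom. J.} 59, 344--357.
\item Maeda, H., Hattori, S. and Friede, T. (2026). Blinded sample size re-estimation accounting for uncertainty in mid-trial estimation. arXiv:2602.03218.
\item Pincus, R. (1974). Estimability of parameters of the covariance matrix and variance components. \emph{Math. Operationsforsch. Statist.} 5, 245--248.
\item Rao, C. R. (1971). Estimation of variance and covariance components: MINQUE theory. \emph{J. Multivariate Anal.} 1, 257--275.
\item Seely, J. (1970). Linear spaces and unbiased estimation: application to the mixed linear model. \emph{Ann. Math. Stat.} 41, 1735--1748.
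\item van der Meulen, E. A. (2005). Are we really that blind? \emph{J. Biopharm. Stat.} 15, 479--489.
\item Wittes, J. and Brittain, E. (1990). The role of internal pilot studies in increasing the efficiency of clinical trials. \emph{Stat. Med.} 9, 65--72.
\item Wych, J., Grayling, M. J. and Mander, A. P. (2019). Sample size re-estimation in crossover trials: application to the AIM HY-INFORM study. \emph{Trials} 20, 665.
\item Xing, B. and Ganju, J. (2005). A method to estimate the variance of an endpoint from an on-going blinded trial. \emph{Stat. Med.} 24, 1807--1814.
\item Xu, L.-H., Li, L. and Friede, T. (2026). A unified framework for robust blinded sample size re-estimation based on nuisance parameters. arXiv:2611.10957.
\end{list}

\end{document}
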